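\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\nbd}{\mathrm{nbd}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Existence of Generalized Persistence Diagrams over Infinite Posets}
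\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and M\'emoli defined a persistence diagram for every module over an essentially finite poset, by inclusion-exclusion on limit-to-colimit ranks. They proved that it is the barcode when the module is interval decomposable. Over other posets such a diagram need not exist. We give a necessary and sufficient condition for its existence over an arbitrary poset, together with an inclusion-exclusion formula that computes it.

Our main theorem determines, over every field, all posets $C\times Q$ with $C$ an infinite chain over which \emph{every} pointwise finite-dimensional module has a diagram. For connected $Q$, the poset $\R\times Q$ has this property exactly when $Q$ is finite and its Hasse diagram is a tree. The property holds for $\N^2$ and $\R\times\{0,1\}$. It fails for $\N\times\Z$, $\N\times\{0,1\}^2$ and $\mathbf{Q}\times\{0,1\}$, where $\mathbf Q$ is the chain of rationals.
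\end{abstract}

\section{Introduction}

The persistence diagram of a one-parameter module is computed from its rank function by inclusion-exclusion \cite{CEH}, a procedure that Patel identified as M\"obius inversion \cite{Patel}. Kim and M\'emoli \cite{KM} carried it over to modules indexed by a poset $P$, using the ranks of limit-to-colimit maps. Their diagram is defined for every module, and their main theorem \cite[Theorem 3.14]{KM} says that it is the barcode of any interval decomposable one. Both statements require $P$ to be \emph{essentially finite}. This means that $P$ is locally finite and that every connected set $I$ of vertices of its Hasse diagram has a finite set $\nbd(I)$ of neighbors. The hypothesis already excludes the ladder $\N\times\{0,1\}$.

For general $P$ one asks for an integer-valued function on the intervals of $P$ such that
\begin{equation}\label{eq:fund}
\rk_M(I)=\sum_{J\supseteq I}\dgm_M(J)\qquad\text{for every interval } I,
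\end{equation}
each sum having finitely many nonzero terms. Botnan, Oppermann and Oudot \cite{BOO} proved that a solution is unique, and that it is the barcode for interval decomposable modules. They obtained existence under finiteness conditions on the family of intervals and on the support of the rank function. Clause, Kim and M\'emoli found a $\Z^2$-module with no solution \cite{CKM1}. Recently they showed that finitely presentable $d$-parameter modules have a solution when $d\le2$ and may have none when $d>2$, correcting an earlier claim \cite{CKM2}.

In this paper we put no condition on the module beyond pointwise finite dimension, and ask over which posets \eqref{eq:fund} is always solvable. We call such posets \emph{admissible}.

\subsection{Our contributions}

Fix a field $\F$. Modules take values in finite-dimensional $\F$-vector spaces.

\begin{enumerate}[label=(\roman*)]
\item For a module over an arbitrary poset, we characterize the solvability of \eqref{eq:fund} and express the solution by inclusion-exclusion (Theorem \ref{thm:criterion}). This contains the formula of \cite[Theorem 3.14]{KM} with no hypothesis on the poset (Corollary \ref{cor:barcode}).
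\item We decide admissibility for every poset that has an infinite chain as a direct factor.
\end{enumerate}

Chains are admissible (Section \ref{sec:ext}), and connected components can be treated separately, so the following theorem settles (ii). \emph{Tree-like} posets are defined in Section \ref{sec:tree}. They include all chains, and a finite poset is tree-like exactly when its Hasse diagram is a tree. A \emph{gap} in a chain is a pair of sequences $\alpha_1<\alpha_2<\dots<\beta_2<\beta_1$ such that no element lies above all $\alpha_n$ and below all $\beta_n$.

\begin{theorem}[Classification]\label{thm:main}
Let $C$ be an infinite chain and let $Q$ be a connected poset with at least two elements. Then $C\times Q$ is admissible if and only if $Q$ is tree-like and, possibly after reversing the orders of both $C$ and $Q$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $Q$ is finite and $C$ has no gap.
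\item $C$ is well-ordered and $Q$ is well-quasi-ordered.
\item $\F$ is finite, $C\cong\N$, $Q$ has a greatest element $z$, and $Q$ becomes well-quasi-ordered when its leaves are deleted. Here a \emph{leaf} is an element $q\ne z$ comparable only to itself and $z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Over every field, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For a connected poset $Q$, each of $\R\times Q$ and $\Z\times Q$ is admissible if and only if $Q$ is finite and its Hasse diagram is a tree.
\item An infinite product of $d\geq 2$ chains, each with at least two elements, is admissible if and only if $d=2$ and one of the following holds: one factor is finite and the other has no gap; both factors are well-ordered; both opposite chains are well-ordered.
\end{enumerate}
\end{corollary}

None of the posets in Theorem \ref{thm:main} is essentially finite. The theorem gives a diagram to every module over $\N^2$, over $\R\times\{1,\dots,n\}$, and over the product of $\R$ with a finite zigzag. These modules need not be finitely presentable or interval decomposable. To our knowledge, these existence results and the classification are new. That $\Z^2$ and $\R^d$ $(d\ge3)$ are not admissible was known from \cite{CKM1,CKM2}.

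\subsection{Key ideas: conflicts and the gluing of sections}

The only obstruction to \eqref{eq:fund} turns out to be a \emph{conflict}: an infinite sequence of intervals through one point such that the rank drops whenever two of them are joined.

When $Q$ is tree-like, the rank over an interval $I$ of $C\times Q$ is that of a pairing between two spaces, one depending only on the up-set of $I$ and the other only on its down-set. We show that along a subsequence these spaces are controlled by monotone sequences of subspaces of a fixed finite-dimensional space. Such sequences stabilize, which rules out conflicts. In the other direction, we build conflicts from cycles in $Q$, gaps in $C$ and infinite antichains.

\paragraph{Other related work.}
Our formula has the shape of the one for finite planar grids in \cite{AENY}. Computing limits over planar intervals on connected boundary pieces goes back to \cite{DKM}, and Lemma \ref{lem:conn} plays that role here. The modules of Lemma \ref{lem:labels} are in the spirit of the antidiagonal constructions in \cite{CKM1,KKL}. Tree-like posets are akin to cycle-free partial orders \cite{Warren}. Multiplicities of interval summands of arbitrary modules over finite posets, a different problem, are computed in \cite{AL}.

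\paragraph{Organization.}
Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:general} treats arbitrary posets. Section \ref{sec:exist} proves the sufficiency in Theorem \ref{thm:main}, and Section \ref{sec:obstr} proves the necessity. Section \ref{sec:disc} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Order theory elements}

We write $\N=\{0<1<\cdots\}$, $\N^\op=\{\cdots<-1<0\}$, $\omega+1=\N\cup\{\omega\}$ and $\two=\{0<1\}$. The \emph{diamond} is $\two\times\two$. For $Z\subseteq P$, let $\up Z$ and $\dn Z$ be the up-set and the down-set generated by $Z$, and let $\hull Z=\up Z\cap\dn Z$ be its convex hull. A \emph{segment} is a set $[x,y]=\up x\cap\dn y$ with $x\le y$.

A \emph{path} is a finite sequence in which consecutive terms are comparable, and such pairs are its \emph{steps}. A nonempty set is \emph{connected} if any two of its points are joined by a path in it. An \emph{interval} is a connected convex set, and $\Int(P)$ is the set of intervals. The \emph{join} of two intersecting intervals is $I\vee J=\hull{I\cup J}$.

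An interval is \emph{finitely generated} if it is the hull of a finite connected set. The finitely generated intervals through a point $p$ are closed under joins. Every interval through $p$ is the directed union of those it contains.

By Ramsey's theorem, an infinite poset contains an infinite antichain or a copy of $\N$ or $\N^\op$. A poset is \emph{well-quasi-ordered} (wqo) if it contains neither an infinite antichain nor a copy of $\N^\op$. Equivalently, every sequence has a nondecreasing subsequence. Finite products of wqos are wqo. By Higman's lemma \cite{Higman}, the finitely generated down-sets of a wqo are wqo under inclusion.

\begin{lemma}[Erd\H{o}s--Tarski \cite{ET}]\label{lem:ET}
Call two elements of a poset $L$ \emph{incompatible} if they have no common upper bound in $L$. If $L$ has no infinite set of pairwise incompatible elements, then it is a finite union of directed subsets.
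\end{lemma}

\begin{proof}
Call $x$ \emph{thin} if $\up x$ is directed. Every element lies below a thin one. Otherwise we could repeatedly choose two incompatible elements above the current one, set one aside and continue with the other, producing an infinite incompatible set. Choose a maximal set $x_1,\dots,x_m$ of pairwise incompatible thin elements. Every thin element is compatible with some $x_i$, so the directed sets $\dn\up x_i$ cover $L$.
\end{proof}

\subsection{Sections, cosections and rank}

Let $M$ be a $P$-module with structure maps $\varphi(x,y)\colon M_x\to M_y$, and let $Z\subseteq P$. A \emph{section} on $Z$ is a family of vectors $s_x\in M_x$ with $\varphi(x,y)s_x=s_y$ for all $x\le y$ in $Z$. A \emph{cosection} is a family of functionals $\xi_x\in M_x^*$ with $\xi_x=\xi_y\circ\varphi(x,y)$. These form $\varprojlim M|_Z$ and the dual of $\varinjlim M|_Z$, respectively. For $p\in Z$, let
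\[
S_p(Z)\subseteq M_p,\qquad T_p(Z)\subseteq M_p^*
\]
be the spaces of values at $p$ of sections and of cosections on $Z$. Both shrink as $Z$ grows.

If $Z$ is connected, then $\xi_x(s_x)$ does not depend on $x$. The \emph{generalized rank} $\rk_M(Z)$ is the rank of $\varprojlim M|_Z\to\varinjlim M|_Z$. It equals the rank of the evaluation pairing between $S_p(Z)$ and $T_p(Z)$, for any $p\in Z$, so it is order-reversing in $Z$. Passing to the dual module on $P^\op$ exchanges sections with cosections and preserves ranks.

The following continuity property is standard; compare \cite{BOO,CKM1}.

\begin{lemma}\label{lem:cont}
If an interval $I$ is the union of a directed family of intervals, then $\rk_M(I)$ is the minimum of their ranks.
\end{lemma}

\begin{proof}
Fix $p\in I$. The space of sections on $I$ is the inverse limit of the spaces of sections on the finitely generated intervals $J$ with $p\in J\subseteq I$. These spaces are finite-dimensional. In a directed inverse system of finite-dimensional spaces, the image of the limit in any term equals the image of some later term \cite[III, \S7.4, Theorem 1]{Bourbaki}. Hence $S_p(I)=S_p(J)$ for all large $J$, and dually $T_p(I)=T_p(J)$. Such a $J$ has the same rank as $I$, and it lies in a member of the given family.
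\end{proof}

\subsection{Tree-like posets}\label{sec:tree}

Suppose that the segment $[x,y]$ is a chain. A \emph{cut} of it is a partition into nonempty sets $L,R$ with every element of $L$ below every element of $R$. A pair $w\le w'$ \emph{crosses} the cut if $w\in\dn L$ and $w'\in\up R$.

\begin{definition}
A connected poset is \emph{tree-like} if all its segments are chains and, for every $x<y$ and every cut of $[x,y]$, each path from $x$ to $y$ has a step that crosses the cut.
\end{definition}

This notion is invariant under reversing the order. Chains are tree-like, since $\dn L$ and $\up R$ partition the chain.

A connected locally finite poset is tree-like if and only if its Hasse diagram is a tree. Indeed, in a tree the segments are chains and a cut corresponds to an edge. A path from $x$ to $y$ refines to a walk in the tree, which must use that edge. Conversely, if an edge $x<y$ lies on a cycle, the rest of the cycle does not cross the cut of $[x,y]=\{x,y\}$.

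\section{Generalized persistence diagrams over arbitrary posets}\label{sec:general}

\subsection{Existence and inclusion-exclusion}

\begin{definition}
A \emph{(generalized persistence) diagram} of a $P$-module $M$ is a function $\dgm_M\colon\Int(P)\to\Z$ satisfying \eqref{eq:fund}, with finitely many nonzero terms in each sum. We extend it by zero to connected sets that are not intervals. A \emph{conflict} for $M$ is an infinite sequence $I_1,I_2,\dots$ of intervals with a common point such that
\[
\rk_M(I_a\vee I_b)<\min\{\rk_M(I_a),\rk_M(I_b)\}\qquad\text{for all } a<b.
\]
\end{definition}

Having a diagram is called M\"obius invertibility in \cite{CKM1,CKM2}, and having a rank decomposition over all intervals in \cite{BOO}. For connected $I\subseteq P$, let $\partial I$ be the set of points outside $I$ that are comparable to a point of $I$.

\begin{theorem}[Existence criterion and formula]\label{thm:criterion}
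For any poset $P$ and any $P$-module $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has a diagram.
\item $M$ has no conflict.
\item $M$ has no conflict consisting of finitely generated intervals.
\end{enumerate}
In this case, for every connected $I\subseteq P$ and every sufficiently large finite $X\subseteq\partial I$,
\begin{equation}\label{eq:IE}
\dgm_M(I)=\sum_{Y\subseteq X}(-1)^{|Y|}\,\rk_M\hull{I\cup Y}.
\end{equation}
It suffices that $X$ meet every interval $J\supsetneq I$ with $\dgm_M(J)\neq0$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $I_1,I_2,\dots$ contain $p$. Only finitely many intervals in the support of $\dgm_M$ contain $p$. So two terms $I_a,I_b$ lie in exactly the same ones, and then so does $I_a\vee I_b$. By \eqref{eq:fund}, the three ranks are equal.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Fix $p\in P$ and $j\ge1$. Let $L$ be the poset of finitely generated intervals through $p$ of rank at least $j$. An infinite incompatible subset of $L$ would give a conflict. By Lemma \ref{lem:ET}, $L$ is therefore covered by finitely many directed families. Their unions $J_1,\dots,J_m$ are intervals, of rank at least $j$ by Lemma \ref{lem:cont}.

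An interval $I\ni p$ has rank at least $j$ if and only if it lies in some $J_i$. Indeed, if $I$ lies in no $J_i$, then neither does some finitely generated subinterval through $p$, and this subinterval is not in $L$.

For $\emptyset\ne A\subseteq\{1,\dots,m\}$, let $J_A$ be the connected component of $p$ in $\bigcap_{i\in A}J_i$. It is an interval. For all intervals $I\ni p$,
\[
\mathbf 1[\rk_M(I)\ge j]=\sum_{A\neq\emptyset}(-1)^{|A|-1}\,\mathbf 1[I\subseteq J_A].
\]
Summing over $1\le j\le\dim M_p$ gives a finitely supported function $\delta_p$ on the intervals through $p$ such that $\rk_M(I)=\sum_{J\supseteq I}\delta_p(J)$ whenever $p\in I$.

Now let $I\ni p$ be connected and let $X\subseteq\partial I$ be finite. Then
\[
\sum_{Y\subseteq X}(-1)^{|Y|}\rk_M\hull{I\cup Y}
=\sum_{J\supseteq I}\delta_p(J)\sum_{Y\subseteq X\cap J}(-1)^{|Y|}
=\sum_{J\supseteq I,\ J\cap X=\emptyset}\delta_p(J).
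\]
Every interval $J\supsetneq I$ meets $\partial I$. Once $X$ meets each of the finitely many such $J$ in the support of $\delta_p$, the last sum is $\delta_p(I)$, or $0$ if $I$ is not an interval. The left side does not involve $p$. So the functions $\delta_p$ agree on their overlaps and define a diagram. The same computation applies to the restriction of any diagram to the intervals through $p$, which proves the remaining assertions.
\end{proof}

\begin{corollary}\label{cor:barcode}
Let $M$ be an interval decomposable module over any poset and let $I$ be connected. For every sufficiently large finite $X\subseteq\partial I$, the sum in \eqref{eq:IE} is the multiplicity of $I$ in the barcode. Some $X$ with $|X|\le\rk_M\hull I$ already gives this value.
\end{corollary}

\begin{proof}
The rank over an interval is the number of bars containing it \cite[Proposition 2.1]{BOO}, so the multiplicity function is a diagram. Choose one point of $\partial I$ in each bar that strictly contains $I$.
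\end{proof}

Suppose that $P$ is essentially finite and $I$ is connected in the Hasse diagram. Every interval $J\supsetneq I$ meets $\nbd(I)$, so we may take $X=\nbd(I)$. For interval decomposable $M$ the sets $I\cup Y$ and $\hull{I\cup Y}$ have the same rank, since they lie in the same bars \cite[Proposition 3.17]{KM}. Thus \eqref{eq:IE} specializes to \cite[Theorem 3.14]{KM}.

\begin{example}
Connected essentially finite posets are admissible. Such a poset is countable, and its finitely generated intervals are finite. Given a sequence $(I_a)$ of them through $p$, pass to a subsequence whose indicator functions converge pointwise. Let $I$ be the component of $p$ in the Hasse diagram restricted to the limit set. For large $a$, the interval $I_a$ misses the finite set $\nbd(I)$, so $I_a\subseteq I$. Then $I_a\subseteq I_b$ for large $b$, and the sequence is not a conflict.
\end{example}

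\subsection{Minors}

Call $P$ a \emph{minor} of $P'$ if there are a convex subposet $P''\subseteq P'$ and monotone maps $\sigma\colon P\to P''$ and $f\colon P''\to P$ with $f\sigma=\mathrm{id}$. A product of minors is a minor of the product.

A subposet $L$ is a minor if it is a point, or a copy of $\two$, the diamond, $\N$ or $\omega+1$, or the set of terms of a gap in a chain. In each case take $P''=\hull L$, and let $f(w)$ be the least upper bound in $L$ of $L\cap\dn w$. Dually, a copy of $\N^\op$ is a minor.

\begin{lemma}\label{lem:minor}
The opposite and all minors of an admissible poset are admissible.
\end{lemma}

\begin{proof}
The first claim follows by dualizing modules. A conflict on a convex subposet remains a conflict after extending the module by zero. So let $P''=P'$, and let $(I_a)$ be a conflict for a $P$-module $M$. Put $M'=M\circ f$ and $I_a'=\hull{\sigma(I_a)}$.

Sections and cosections pull back along monotone maps, and their pairing is preserved. Since $f(I_a')\subseteq I_a$, we get $\rk_{M'}(I'_a)\ge\rk_M(I_a)$. Since $M=M'\circ\sigma$ and $\sigma(I_a\vee I_b)\subseteq I'_a\vee I'_b$, we get $\rk_{M'}(I_a'\vee I_b')\le\rk_M(I_a\vee I_b)$. Hence $(I_a')$ is a conflict for $M'$.
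\end{proof}

\section{Existence of diagrams over products with a tree-like poset}\label{sec:exist}

In this section $C$ is a chain, $Q$ is tree-like, and $M$ is a module over $C\times Q$. The \emph{fiber} of a set $Z\subseteq C\times Q$ over $q$ is $\{t:(t,q)\in Z\}$.

\subsection{Extending sections}\label{sec:ext}

\begin{lemma}\label{lem:conn}
For every interval $I$ of $C\times Q$ and every $x\in\up I$, the set $I\cap\dn x$ is connected.
\end{lemma}

\begin{proof}
Write $x=(\tau,z)$. Suppose that $u=(t,q)$ and $u'=(t',q')$ lie in different components $A$ and $A'$ of $I\cap\dn x$. The projections of $A$ and $A'$ to $Q$ are disjoint, since points with the same $Q$-coordinate are comparable.

Let $W$ be the largest initial part of the chain $[q,z]$ contained in the projection of $A$. Define $W'\subseteq[q',z]$ similarly. Then $q\in W$ and $q'\in W'$. These two sets cannot both meet $\Sigma=[q,z]\cap[q',z]$: if $w\in W\cap\Sigma$ and $w'\in W'\cap\Sigma$, the smaller of $w,w'$ would lie in $W\cap W'$. Say $W\cap\Sigma=\emptyset$. Then $W$ and $R=[q,z]\setminus W$ form a cut of $[q,z]$.

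Project a path in $I$ from $u$ to $u'$ to $Q$, and append the step $q'\le z$. This path from $q$ to $z$ crosses the cut. The appended step does not cross it, because $q'\le w\in W$ would give $w\in\Sigma$. So there are points $(t_1,y)\le(t_2,y')$ in $I$ with $y\le w<r\le y'$ for some $w\in W$ and $r\in R$.

Choose $(t_0,w)\in A$, and put $t_*=\min(t_0,t_1)\le\tau$. For $v\in[w,r]$, the point $(t_*,v)$ lies below $(t_2,y')$ and above one of $(t_0,w)$ and $(t_1,y)$. Hence it belongs to $I\cap\dn x$. All these points lie above $(t_*,w)$, which lies below $(t_0,w)$, so they belong to $A$. This gives $r\in W$, a contradiction.
\end{proof}

It follows that a section $s$ on $I$ extends to $\up I$: put $s_x=\varphi(u,x)s_u$ for any $u\in I\cap\dn x$, a choice that does not matter by the lemma. Together with the dual statement, this gives
\begin{equation}\label{eq:ext}
S_p(I)=S_p(\up I),\qquad T_p(I)=T_p(\dn I)\qquad(p\in I).
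\end{equation}

Let $(I_a)$ be a sequence of finitely generated intervals through $p=(t_0,q_0)$. Put $U_a=\up I_a$ and $D_a=\dn I_a$. We will pass to a subsequence on which
\begin{equation}\label{eq:settled}
S_p(U_a\cup U_b)=S_p(U_a)\quad\text{and}\quad T_p(D_a\cup D_b)=T_p(D_a)\qquad\text{for all }a<b.
\end{equation}
Since $I_a\vee I_b=(U_a\cup U_b)\cap(D_a\cup D_b)$, equations \eqref{eq:ext} and \eqref{eq:settled} give
\[
S_p(I_a\vee I_b)\supseteq S_p(I_a),\qquad T_p(I_a\vee I_b)\supseteq T_p(I_a).
\]
Thus $\rk_M(I_a\vee I_b)\ge\rk_M(I_a)$, and the sequence is not a conflict. By Theorem \ref{thm:criterion}, \emph{admissibility follows once \eqref{eq:settled} can always be arranged}.

The two conditions in \eqref{eq:settled} pass to subsequences, so they can be arranged one at a time. If $(U_a)$ is monotone under inclusion, then $(S_p(U_a))$ is a monotone sequence of subspaces of $M_p$. It is eventually constant, so the first condition holds from some index on. The same applies to $(D_a)$. In particular, every chain is admissible.

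\subsection{The three admissible families}

\begin{proposition}\label{prop:finite}
If $Q$ is finite and $C$ has no gap, then $C\times Q$ is admissible.
\end{proposition}

\begin{proof}
The hypotheses are self-dual, so it suffices to arrange the first condition in \eqref{eq:settled}. Pass to a subsequence on which all $U_a$ have the same projection $A\subseteq Q$. Since $U_a$ is generated by finitely many points,
\[
U_a=U(l_a):=\{(t,q):q\in A,\ t\ge l_a(q)\}
\]
for an order-reversing map $l_a\colon A\to C$. A section on such a set $U(l)$ amounts to vectors $v_q\in M_{(l(q),q)}$, $q\in A$, such that $v_q$ and $v_{q'}$ have the same image in $M_{(l(q),q')}$ whenever $q<q'$.

Pass to a further subsequence so that $A=A^+\sqcup A^-$, where $l_a(q)$ is nondecreasing in $a$ for $q\in A^+$ and decreasing in $a$ for $q\in A^-$. Call a pair $e=(q<q')$ in $A$ \emph{mixed} if its members have different signs. For each mixed pair there is $c_e\in C$ with
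\begin{equation}\label{eq:ce}
l_a(q')\le c_e\le l_a(q)\qquad\text{for all }a.
\end{equation}
If $q\in A^+$, take $c_e=l_1(q)$. If $q\in A^-$, the segments $[l_a(q'),l_a(q)]$ are nested, and they have a common point because $C$ has no gap.

Consider the finite-dimensional space
\[
W=M_p\oplus\bigoplus_{e=(q<q')\text{ mixed}}M_{(c_e,q')},
\]
with elements $w=(w_0,(w_e))$. Let $l$ be one of the maps $l_a$ or $\min(l_a,l_b)$. It is order-reversing and satisfies \eqref{eq:ce} and $l(q_0)\le t_0$. A vector $w_0$ belongs to $S_p(U(l))$ if and only if there are vectors $w_e$ and $v_q$ satisfying the following equations.
\begin{enumerate}[label=(\arabic*)]
\item For $q<q'$ of the same sign, $v_q$ and $v_{q'}$ have the same image in $M_{(l(q),q')}$.
\item For mixed $e=(q<q')$, the vector $v_{q'}$ maps to $w_e$.
\item For mixed $e=(q<q')$, the vectors $v_q$ and $w_e$ have the same image in $M_{(l(q),q')}$.
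\item The vector $v_{q_0}$ maps to $w_0$.
\end{enumerate}
Each equation involves vectors $v_q$ of only one sign. Let $W^\pm(l)\subseteq W$ be the subspace of those $w$ for which the equations of sign $\pm$ can be solved. It depends only on $l|_{A^\pm}$, and $S_p(U(l))$ is the projection of $W^+(l)\cap W^-(l)$ to $M_p$.

If $l\le l'$ on $A^\pm$, then pushing each $v_q$ forward from $l(q)$ to $l'(q)$ preserves the equations of that sign. So $W^\pm(l)\subseteq W^\pm(l')$. Hence $W^+(l_a)$ increases and $W^-(l_a)$ decreases with $a$. After dropping finitely many terms, both are constant.

For $a<b$ we have $U_a\cup U_b=U(l)$, where $l=\min(l_a,l_b)$ equals $l_a$ on $A^+$ and $l_b$ on $A^-$. Therefore
\[
W^+(l)\cap W^-(l)=W^+(l_a)\cap W^-(l_b)=W^+(l_a)\cap W^-(l_a),
\]
and $S_p(U_a\cup U_b)=S_p(U_a)$.
\end{proof}

\begin{lemma}\label{lem:wqo}
Let $C$ be well-ordered, and let $Q_0$ be a wqo all of whose segments are chains. Then the down-sets of $C\times Q_0$ are wqo under inclusion.
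\end{lemma}

\begin{proof}
By Lemma \ref{lem:ET} and its dual, $Q_0$ is a finite union of upward directed sets and also a finite union of downward directed sets. Two points that share a set of each kind lie in one segment, so they are comparable. Thus $Q_0$ is a finite union of chains, necessarily well-ordered. Since finite products of wqos are wqo, we may assume that $Q_0$ is a well-ordered chain.

A down-set then has the form $\{(t,q):q<g(t)\}$ for a nonincreasing map $g\colon C\to Q_0\cup\{\infty\}$. Such a map takes finitely many values, because both sets are well-ordered. So the down-set is a finite union of boxes $\{t<c\}\times\{q<d\}$. The pairs $(c,d)$ range over the wqo $(C\cup\{\infty\})\times(Q_0\cup\{\infty\})$, and Higman's lemma applies.
\end{proof}

\begin{proposition}\label{prop:wqo}
If $C$ is well-ordered and $Q$ is wqo, then $C\times Q$ is admissible.
\end{proposition}

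\begin{proof}
Apply Lemma \ref{lem:wqo} to the $D_a$ and to the complements of the $U_a$. On a subsequence, $D_a$ increases and $U_a$ decreases, so \eqref{eq:settled} holds from some index on.
\end{proof}

\begin{proposition}\label{prop:leaves}
Under condition (c) of Theorem \ref{thm:main}, $\N\times Q$ is admissible.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of leaves other than $q_0$, and put $P_0=\N\times(Q\setminus\Lambda)$. By Lemma \ref{lem:wqo} we may assume that $U_a\cap P_0$ decreases and $D_a\cap P_0$ increases.

\emph{Up-sets.} The fiber of $U_a$ over $z$ starts at a time at most $t_0$, so we may assume that it always starts at the same time $l$. If the fiber over $x\in\Lambda$ is nonempty, it starts at a time $l_a(x)\ge l$. A section $s$ on $U_a\cap P_0$ extends over this fiber if and only if $s_{(l,z)}$ maps into the image of $M_{(l_a(x),x)}\to M_{(l_a(x),z)}$.

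Together these conditions say that $s_{(l,z)}$ lies in a subspace $E_a\subseteq M_{(l,z)}$. For $U_a\cup U_b$ the corresponding subspace is $E_a\cap E_b$, since the condition for an earlier starting time implies the one for a later time. As $\F$ is finite, we may assume that $E_a$ is constant. For $a<b$ we have $(U_a\cup U_b)\cap P_0=U_a\cap P_0$, so the first condition in \eqref{eq:settled} follows.

\emph{Down-sets.} Each $D_a$ lies in $\dn(t,z)$ for some $t$. So if the fibers of the $D_a$ over $z$ are not uniformly bounded, a subsequence of $(D_a)$ is increasing, and we are done. Otherwise we may assume that this fiber is constant. If it is empty, then $I_a\subseteq P_0$ by connectedness. Hence $D_a\subseteq P_0$, and $(D_a)$ is again increasing.

Suppose that the fiber is $[0,h]$. The fiber over $x\in\Lambda$ is then $[0,h_a(x)]$ with $h_a(x)\ge h$. A cosection $\xi$ on $D_a\cap P_0$ extends over it if and only if the pullback of $\xi_{(h,z)}$ to $M_{(h,x)}$ factors through $M_{(h_a(x),x)}$. As before, these conditions define a subspace $E'_a\subseteq M_{(h,z)}^*$, which we may assume constant, and $D_a\cup D_b$ gives $E'_a\cap E'_b$. Hence, for $a<b$,
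\[
T_p(D_a\cup D_b)=T_p(D_b)\subseteq T_p(D_a).
\]
These subspaces stabilize, which gives the second condition in \eqref{eq:settled}.
\end{proof}

Propositions \ref{prop:finite}, \ref{prop:wqo} and \ref{prop:leaves}, with Lemma \ref{lem:minor}, prove the sufficiency in Theorem \ref{thm:main}.

\section{Obstructions to the existence of diagrams}\label{sec:obstr}

Most of our examples are linearizations of functors to finite sets. A section of such a functor is a compatible choice of elements.

\begin{lemma}\label{lem:test}
Let $F$ be a functor from $P$ to finite sets, and let $I_1,I_2,\dots$ be intervals with a common point, on each of which $F$ has a section. Suppose that for all $a<b$ there are points $u\le w\ge u'$ in $I_a\vee I_b$ such that $F_u$ and $F_{u'}$ have disjoint images in $F_w$. Then $P$ is not admissible.
\end{lemma}

\begin{proof}
Let $M_x$ be the vector space with basis $F_x$. Summing coefficients is a cosection of $M$, and it takes the value $1$ on a section of $F$. So $\rk_M(I_a)\ge1$. Every section of $M$ on $I_a\vee I_b$ vanishes at $w$, so $\rk_M(I_a\vee I_b)=0$. Apply Theorem \ref{thm:criterion}.
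\end{proof}

\subsection{Cycles and gaps}

\begin{proposition}\label{prop:cycle}
If $Q$ is connected and not tree-like, then $\N\times Q$ is not admissible.
\end{proposition}

\begin{proof}
If all segments of $Q$ are chains, choose $x<y$, a cut $(L,R)$ of $[x,y]$, and a path from $x$ to $y$ that does not cross it. Otherwise the diamond is a minor of $Q$, and we may assume that $Q$ is the diamond. In that case let $x$ be the bottom and $y$ a middle element. The path through the other middle element and the top does not cross the cut of $[x,y]$. In both cases, every segment $[w,y]$ is a chain.

Put $X=\dn L$ and $Y=\up R$. Every element of $X$ is strictly below every element of $Y$. Let $G$ be the graph on $Q$ whose edges are the comparable pairs that do not cross the cut. Each of $X$ and $Y$ is connected in $G$, and the chosen path joins them. So $G$ is connected.

Let $H_z$ be the set of components of $G$ restricted to $\dn z$, and let $[z]\in H_z$ be the component of $z$. Inclusions make $H$ a functor on $Q$. If $z\notin Y$, then $H_z=\{[z]\}$. If $z\in Y$, then $[z]$ contains $\dn z\setminus X$, so $|H_z|\le2$.

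We claim that $X$ is a component of $G$ restricted to $\dn y$. Let $w\in\dn y\setminus X$ be comparable to $x'\in X$. Then $w>x'$. Choose $l\in L$ with $l\geq x'$. Both $w$ and $l$ lie in the chain $[x',y]$ and $w\not\le l$, so $w>l\ge x$. Hence $w\in R$, and the pair $x'<w$ crosses the cut. This proves the claim. In particular, the only element of $H_x$ does not map to $[y]$.

Define a functor on $\N\times Q$ by
\[
F_{(t,z)}=H_z\ \ (t\ge1),\qquad F_{(0,z)}=\{[z]\}\ \ (z\in Y),\qquad F_{(0,z)}=\emptyset\ \ (z\notin Y).
\]
For $a\ge1$, let $I_a$ have fiber $\{t\le a\}$ over $Y$, fiber $\{t>a\}$ over $X$, and fiber $\{t\ge1\}$ elsewhere. Its complement is the union of the up-set $\{t>a\}\times Y$ and the down-sets $\{t\le a\}\times X$ and $\{0\}\times(Q\setminus Y)$. So $I_a$ is convex. It is connected because the fibers over the two ends of any edge of $G$ intersect.

No comparable pair in $I_a$ projects to a pair crossing the cut, so $(t,z)\mapsto[z]$ is a section on $I_a$. Every $I_a$ contains $(0,y)$. For $a<b$, Lemma \ref{lem:test} applies to $(0,y)\le(b,y)\ge(b,x)$.
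\end{proof}

For the diamond, this construction gives a finitely presentable three-parameter module without a diagram. The existence of such modules is due to \cite{CKM2}.

\begin{proposition}\label{prop:gap}
If $C$ has a gap, then $C\times\two$ is not admissible.
\end{proposition}

\begin{proof}
Passing to a minor, let $C=\{\alpha_1<\alpha_2<\dots<\beta_2<\beta_1\}$. Put
\[
F_{(\alpha_n,1)}=F_{(\beta_n,1)}=\{1,\dots,n\},\qquad F_{(\beta_n,0)}=\{n\},\qquad F_{(\alpha_n,0)}=\emptyset.
\]
Let every map into a set with index $n$ be $i\mapsto\min(i,n)$. This is a functor, since the maps into the sets over $\alpha_n$ are inclusions and the indices of the $\beta_n$ decrease upward.

The interval $I_n=\up\{(\alpha_n,1),(\beta_n,0)\}$ contains $(\beta_1,1)$. It has the section whose value at a point with index $m$ is $\min(m,n)$. For $n<m$, Lemma \ref{lem:test} applies to $(\alpha_n,1)\le(\beta_m,1)\ge(\beta_m,0)$, where the two images are $\{1,\dots,n\}$ and $\{m\}$.
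\end{proof}

\subsection{Infinite antichains}

\begin{lemma}\label{lem:labels}
Let $B,V_1,V_2,\dots$ be up-sets of $P$ such that $B$ and each $B\cup V_j$ are connected. Let $u_j\in V_j$ lie neither in $B$ nor in any other $V_i$. Say that $i$ and $j$ \emph{meet} if $u_i$ and $u_j$ have a common upper bound outside $B$. Then $P$ is not admissible in either of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Any two indices meet, and each point outside $B$ lies in only finitely many $V_j$.
\item The indices $2a-1$ and $2a$ meet for every $a$, and apart from these pairs the sets $V_j\setminus B$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_w$ be a singleton for $w\in B$, and let $F_w=\{j:w\in V_j\}$ otherwise. The maps are inclusions or constant. In case (i), take $I_a=B\cup V_a$. In case (ii), take
\[
I_a=B\cup V_{2a-1}\cup V_2\cup V_4\cup\dots\cup V_{2a-2}.
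\]
The sets $V_j$ used in $I_a$ are disjoint outside $B$, so choosing $j$ on $V_j\setminus B$ defines a section. We have $F_{u_j}=\{j\}$. For $a<b$, Lemma \ref{lem:test} applies to $u_a,u_b$ in case (i) and to $u_{2a-1},u_{2a}$ in case (ii), with $w$ a common upper bound outside $B$.
\end{proof}

In the applications below, $V_j=\up u_j$ unless stated otherwise.

\begin{corollary}\label{cor:mixed}
The poset $\N\times\N^\op$ is not admissible.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:labels}(i) with $B=\N\times\{0\}$ and $u_j=(j,-j)$. For $1\le i<j$, the point $(j,-i)$ lies above $u_i$ and $u_j$.
\end{proof}

\begin{proposition}\label{prop:anti}
Let $Q$ be connected with an infinite antichain, and suppose that $\two\times Q$ is admissible. Then $\F$ is finite, and some element of $Q$ has an infinite antichain below it or above it.
\end{proposition}

\begin{proof}
Put $B=\{1\}\times Q$. Suppose first that $\F$ is infinite. Choose an antichain $x_1,x_2,\dots$ and distinct lines $L_j\subset\F^2$. Define a submodule of the constant module $\F^2$ by
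\[
M_{(1,q)}=\F^2,\qquad M_{(0,q)}=\sum_{x_j\le q}L_j.
\]
The intervals $I_j=B\cup\up(0,x_j)$ have positive rank. A section on $I_i\vee I_j$ is a constant vector in $L_i\cap L_j=0$. This is a conflict, so $\F$ is finite.

Measure distances in $Q$ by the number of steps in a shortest path, and fix $q_0\in Q$. Suppose that the distances from $q_0$ are unbounded. The steps of a shortest path alternate in direction. So for each $a$ there are incomparable points $y_{2a-1},y_{2a}$ with a common upper bound, both at distance between $10a$ and $10a+3$ from $q_0$. Points from different pairs are at distance greater than $2$, so they have no common upper bound. This contradicts Lemma \ref{lem:labels}(ii), applied with $u_j=(0,y_j)$.

Hence there is a least $r\geq1$ such that the ball of radius $r$ about $q_0$ contains an infinite antichain $x_1,x_2,\dots$. Each $x_j$ is comparable to some $y_j$ in the ball of radius $r-1$, which has no infinite antichain. After passing to a subsequence and reversing the order if necessary, the $y_j$ form a chain and $x_j\le y_j$ for all $j$. Any two of the $x_j$ then have a common upper bound. By Lemma \ref{lem:labels}(i) with $u_j=(0,x_j)$, some element of $Q$ must lie above infinitely many $x_j$.
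\end{proof}

\begin{proposition}\label{prop:star}
Let $Q$ be tree-like, and let $x_1,x_2,\dots$ be an infinite antichain below $z\in Q$. Then $(\omega+1)\times Q$ and $\N^\op\times Q$ are not admissible. If $z$ is not the greatest element of $Q$, then $\N\times Q$ is not admissible either.
\end{proposition}

\begin{proof}
For $(\omega+1)\times Q$, use Lemma \ref{lem:labels}(i) with $B=\{\omega\}\times Q$ and $u_j=(j,x_j)$.

For $\N^\op\times Q$, let $F_{(0,q)}$ be a singleton. For $t\ge1$, define $F_{(-t,q)}\subseteq\{\mathrm{new},\mathrm{old}\}$ as follows. It contains $\mathrm{new}$ if $q\ge x_t$, and it contains $\mathrm{old}$ if $q\ge x_j$ for some $j>t$. Maps within one time are inclusions. Maps to a strictly later negative time are constant with value $\mathrm{old}$.

The interval $I_j=(\{0\}\times Q)\cup\up(-j,x_j)$ has a section, equal to $\mathrm{new}$ at time $-j$ and to $\mathrm{old}$ at later negative times. For $i<j$, Lemma \ref{lem:test} applies to $(-i,x_i)\le(-i,z)\ge(-j,x_j)$, where the images are $\{\mathrm{new}\}$ and $\{\mathrm{old}\}$.

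Finally, suppose that $z$ is not greatest. Since $Q$ is connected, there are $y\le z$ and $q\not\le z$ with $y<q$. At most one $x_j$ lies in the chain $[y,z]$, and we discard it. Use Lemma \ref{lem:labels}(i) on $\N\times Q$ with
\[
B=\N\times\up q,\qquad u_j=(j,x_j),\qquad V_j=\up(j,x_j)\cup\up(j,y).
\]
The set $B\cup V_j$ is connected through the path $(j,x_j),(j,z),(j,y),(j,q)$. Indices $i<j$ meet at $(j,z)$. A point at time $t$ lies in $V_j$ only if $j\le t$.
\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency was proved in Section \ref{sec:exist}. Suppose that $C\times Q$ is admissible. We use Lemma \ref{lem:minor} throughout. The chain $C$ contains $\N$ or $\N^\op$, so $Q$ is tree-like by Proposition \ref{prop:cycle} or its dual. Both $C$ and $Q$ have $\two$ as a minor.

\emph{Case 1: $Q$ is finite.} Proposition \ref{prop:gap} gives (a).

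\emph{Case 2: $Q$ is infinite and has no infinite antichain.} After reversing both orders if necessary, $Q$ contains $\N$. By Corollary \ref{cor:mixed}, $C$ does not contain $\N^\op$. So $C$ is well-ordered and contains $\N$. By the same corollary, $Q$ does not contain $\N^\op$. This is (b).

\emph{Case 3: $Q$ has an infinite antichain.} By Proposition \ref{prop:anti}, $\F$ is finite and, after reversing both orders if necessary, some $z\in Q$ has an infinite antichain below it. By Proposition \ref{prop:star}, $C$ contains neither $\N^\op$ nor $\omega+1$, so $C\cong\N$. By the same proposition, $z$ is the greatest element, and no other element has an infinite antichain below it. No element has an infinite antichain above it, since $\up q=[q,z]$ is a chain. By Corollary \ref{cor:mixed}, $Q$ does not contain $\N^\op$.

Each component $Q'$ of $Q\setminus\{z\}$ is convex, so $\two\times Q'$ is admissible. Proposition \ref{prop:anti} shows that $Q'$ has no infinite antichain. Hence $Q'$ is wqo.

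Suppose that infinitely many components have more than one element. Choose $y_a<x_a$ in the $a$-th of infinitely many such components. Lemma \ref{lem:labels}(ii) applies to $\N\times Q$ with
\[
B=\N\times\{z\},\qquad u_{2a-1}=(0,x_a),\qquad u_{2a}=(1,y_a),
\]
because $2a-1$ and $2a$ meet at $(1,x_a)$. This is a contradiction. So all but finitely many components are leaves, which gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The chains $\R$ and $\Z$ have no gap, and they are not well-ordered in either direction. This proves (i). For (ii), take an infinite factor as $C$ and the product of the others as $Q$. If $d\geq3$, then $Q$ contains a diamond and is not tree-like. If $d=2$, then $Q$ is a chain, and (c) is a special case of (b).
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:criterion} applies to every module over every poset, and Theorem \ref{thm:main} decides admissibility whenever one parameter ranges over an infinite chain. The answer can depend on the field. If $Q$ is an infinite antichain with a greatest element adjoined, then $\N\times Q$ is admissible exactly when $\F$ is finite.

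We have not resolved the following questions.
\begin{itemize}
\item[(1)] Is there an order-theoretic description of \emph{all} admissible posets? For those without an infinite chain as a factor, we have only the criterion of Theorem \ref{thm:criterion} and the obstructions of Section \ref{sec:obstr}. For example, Proposition \ref{prop:anti} excludes the product of $\two$ with the infinite zigzag.
\item[(2)] We have used diagrams on intervals, as in \cite{BOO,CKM1}. For locally finite posets, \cite{KM} also uses sets that are connected in the Hasse diagram but not convex. Does the classification change when \eqref{eq:fund} is required on this larger family?
\item[(3)] Our existence proofs are not quantitative, and diagrams over finite grids can already be very large \cite{KKL}. Over $\R\times Q$ with $Q$ a finite tree, can the number of intervals of the diagram through a point be bounded in terms of $Q$ and $\sup_x\dim M_x$?
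\end{itemize}

\end{document}
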